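\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\J}{{\cal J}}
\newcommand{\Jb}{\overline{\cal J}}
\newcommand{\pd}{\partial}

\begin{document}

\title{Hidden $N=(2|2)$ Supersymmetry of the Non-Abelian Toda Lattice Hierarchy and the Six Real Forms of the Abelian One}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
The non-abelian $N=(1|1)$ supersymmetric Toda lattice hierarchy is shown to be $N=(2|2)$ supersymmetric, and all its flows are written for nonlinearly constrained $N=(2|2)$ superfields. The abelian hierarchy is proved to have no further local supersymmetry and, up to rational differential substitutions, exactly six real forms.
\end{abstract}

\section{Introduction}

The $N=(1|1)$ supersymmetric Toda lattice hierarchy \cite{ls,ols} has twice as much supersymmetry as its superspace displays. Lechtenfeld and Sorin \cite{LS} conjectured that its bosonic flows can be written for a chiral and an antichiral $N=(2|2)$ superfield, and proved half of the necessary constraints. They also listed five complex conjugations of the first three flows, leaving open whether some of them are equivalent. The conjecture was proved by Kadyshevsky and Sorin \cite{KS}, and the extra fermionic flows were later incorporated into the Sato equations \cite{LS2}. These results all concern supercommuting superfields. For the non-abelian hierarchy of Leznov and Yuzbashyan \cite{ly} only $N=(1|1)$ supersymmetry seems to be known, although extended supersymmetry of a one-dimensional matrix chain is announced at the end of \cite{gr}. It is thus natural to ask whether the hidden supersymmetry survives without commutativity, whether it can be enlarged, and what the complete list of real forms is.

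We answer the first question in general and the other two for the abelian hierarchy. Section~2 recalls the non-abelian hierarchy. In Section~3 we state its $N=(2|2)$ superfield formulation over an arbitrary associative superalgebra, which contains the theorem of \cite{KS} as the supercommutative case. The proof occupies Section~4. In Section~5 we determine all rational local symmetries of the abelian lattice and find no further supersymmetry. In Section~6 we determine its rational transformations, show that they preserve every flow, and classify the real forms. The five conjugations of \cite{LS} fall into four classes, and there are exactly two more.

\section{Non-abelian Toda lattice hierarchy in $N=(1|1)$ superspace}

Let $R$ be a unital associative complex superalgebra, for instance the $n\times n$ matrices over a Grassmann algebra. By a superfield we mean a formal power series in the coordinates with coefficients in $R$. We call the hierarchy {\it abelian\/} if $R$ is supercommutative. The covariant derivatives are
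\[
D_\pm=\frac{\pd}{\pd\theta^\pm}+\theta^\pm\pd_\pm,\qquad D_\pm^2=\pd_\pm\equiv\frac{\pd}{\pd x^\pm},\qquad \{D_+,D_-\}=0 .
\]
The lattice of \cite{ly} involves invertible even superfields $b_j$ and odd superfields $a_j$, $j\in{\mathbb Z}$, and reads
\begin{equation}
D_+b_j=a_jb_j-b_ja_{j-1},\qquad D_-a_j=b_j+b_{j+1}.
\label{ly}
\end{equation}
Choose an odd $w_0$ with $D_-w_0=b_0$ and define the other $w_j$ by $a_j=w_j+w_{j+1}$. Then (\ref{ly}) takes the potential form
\begin{equation}
b_j=D_-w_j,\qquad D_+b_j=(w_{j+1}+w_j)\,b_j-b_j\,(w_j+w_{j-1}).
\label{pot}
\end{equation}

To write the flows we use an {\it odd\/} shift operator,
\[
\Lambda f_j=(-1)^{|f|}f_{j+1}\Lambda .
\]
Derivatives act on the coefficients of a series $\sum_k f_{k,j}\Lambda^k$. For each $p\geq1$ consider the even series
\begin{equation}
\begin{array}{ll}
M^+=\sum_{k\leq 2p}m^+_{k,j}\Lambda^k,\quad & m^+_{2p,j}=1,\\[2mm]
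M^-=\sum_{k\geq -2p}m^-_{k,j}\Lambda^k,\quad & m^-_{-2p,j}=(-1)^pb_jb_{j-1}\cdots b_{j-2p+1}.
\end{array}
\label{M}
\end{equation}
Their remaining coefficients are found recursively, up to integration constants, from
\begin{equation}
D_-M^+=[b_j\Lambda^{-1},M^+],\qquad D_+M^-=[\Lambda+a_j,M^-].
\label{rec1}
\end{equation}
The two series of bosonic flows are
\begin{equation}
\frac{\pd w_j}{\pd t^\pm_p}=m^\pm_{-1,j},\qquad
\frac{\pd b_j}{\pd t^\pm_p}=b_j\,m^\pm_{0,j-1}-m^\pm_{0,j}\,b_j,\qquad t_1^\pm=x^\pm .
\label{flows}
\end{equation}
Up to the sign of the times, the $+$ series is the one constructed in \cite{ly}. In the abelian case both series reduce to those of \cite{ls,LS}, as we shall see in eq.~(\ref{H}).

\section{Non-abelian Toda lattice hierarchy in $N=(2|2)$ superspace}

Add two odd coordinates $\eta^\pm$ and put, for $s\in{\mathbb Z}/2{\mathbb Z}$,
\[
\zeta^s_\pm=\theta^\pm-(-1)^si\eta^\pm,\qquad
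\nabla^s_\pm=\frac{\pd}{\pd\zeta^s_\pm}+\frac12\,\zeta^{s+1}_\pm\pd_\pm .
\]
Then
\begin{equation}
D_\pm=\nabla^0_\pm+\nabla^1_\pm,\qquad \{\nabla^0_\pm,\nabla^1_\pm\}=\pd_\pm,
\label{alg}
\end{equation}
and all other anticommutators of the $\nabla$'s vanish. In the notation of \cite{LS}, $\nabla^0_\pm={\cal D}_\pm$ and $\nabla^1_\pm=\overline{\cal D}{}^\pm$. A lattice index used as the superscript of $\nabla$ is read modulo~2.

The superfields to be elevated to $N=(2|2)$ superspace are the potentials $w_j$. We subject them to the constraints
\begin{equation}
\nabla^{j+1}_+w_j=w_j^2,\qquad \nabla^j_-w_j=0 .
\label{con}
\end{equation}
Quadratic constraints of this type are familiar from $N=2$ affine current algebras \cite{hs}. The lattice equation becomes
\begin{equation}
b_j:=\nabla^{j+1}_-w_j,\qquad \nabla^j_+b_j=w_{j+1}b_j-b_jw_{j-1},
\label{lat}
\end{equation}
with invertible $b_j$. Solved for $w_{j+1}$ or $w_{j-1}$, it is the Darboux transformation or its inverse. Let $P_s$ be the lattice function equal to $1$ for $j\equiv s\pmod 2$ and to $0$ otherwise. The flows are again (\ref{M}) and (\ref{flows}), with the recursion
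\begin{equation}
\begin{array}{l}
\nabla^s_-M^+=[P_{s+1}b_j\Lambda^{-1},M^+],\\[2mm]
\nabla^s_+M^-=[P_s\Lambda+P_sw_{j+1}+P_{s+1}w_j,\,M^-].
\end{array}
\label{rec2}
\end{equation}
Summing (\ref{rec2}) over $s$ gives (\ref{rec1}).

\medskip\noindent
{\bf Theorem 1.} {\it For every $R$ the following hold.

{\rm(i)} The constraints are off shell: restriction to $\eta^\pm=0$ is a bijection from the solutions $w_j$ of {\rm(\ref{con})} onto all odd $N=(1|1)$ superfields.

{\rm(ii)} The Darboux transformation and its inverse preserve {\rm(\ref{con})}. Restriction to $\eta^\pm=0$ is a bijection from the solutions of {\rm(\ref{con}), (\ref{lat})} onto those of {\rm(\ref{pot})}.

{\rm(iii)} Every solution of {\rm(\ref{con}), (\ref{lat})} extends to all times $t^\pm_p$ in such a way that {\rm(\ref{con}), (\ref{lat})} and the flow equations {\rm(\ref{M}), (\ref{flows}), (\ref{rec2})} hold simultaneously for all~$p$.}

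\medskip
In $N=(1|1)$ language the hidden supersymmetries are $D'_\pm=\nabla^0_\pm-\nabla^1_\pm$. By (\ref{con}) they act locally,
\[
D'_+w_j=(-1)^j\left(D_+w_j-2w_j^2\right),\qquad D'_-w_j=-(-1)^jD_-w_j .
\]
Applying $\nabla^{j+1}_-$ to the first constraint and using $(\nabla^{j+1}_-)^2=0$, we find
\begin{equation}
\nabla^{j+1}_+b_j=[w_j,b_j],\qquad \nabla^{j+1}_-b_j=0 .
\label{covch}
\end{equation}
So $b_j$ is only covariantly chiral, and the potentials cannot be dispensed with. Indeed, for an odd constant $c$ the substitution $w_j\to w_j+(-1)^jc$ in (\ref{pot}) leaves $a_j$ and $b_j$ unchanged, but it changes $D'_+b_j$ by $-2[c,b_j]$.

In the abelian case the commutator disappears, and
\begin{equation}
\nabla^{j+1}_\pm b_j=0,\qquad \nabla^j_-\nabla^j_+\ln b_j=b_{j+1}-b_{j-1}.
\label{ab}
\end{equation}
This is the $N=(2|2)$ Toda lattice \cite{eh,LS}, with chiral superfield $\J=-b_{-1}$ and antichiral superfield $\Jb=-b_0$. For $0\leq k\leq 2p$ put
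\[
m^+_{k,j}=(-1)^k\alpha^+_{k,j},\qquad
m^-_{-k,j+k}=(-1)^{k(k-1)/2}\,b_{j+1}\cdots b_{j+k}\,\alpha^-_{k,j},
\]
and let $b^{[s]}_j=P_{s+1}b_j$. Then (\ref{rec2}) and (\ref{flows}) become
\begin{equation}
\begin{array}{l}
\nabla^s_\mp\alpha^\pm_{k,j}=\pm\left(b^{[s]}_{j+k+1}\alpha^\pm_{k+1,j}+(-1)^kb^{[s]}_j\alpha^\pm_{k+1,j-1}\right),\qquad \alpha^\pm_{2p,j}=1,\\[3mm]
\displaystyle\frac{\pd\ln b_j}{\pd t^\pm_p}=\alpha^\pm_{0,j-1}-\alpha^\pm_{0,j}.
\end{array}
\label{H}
\end{equation}
The sum of the first line over $s$ is the recursion of \cite{ls,LS}.

\section{Proof of the superfield formulation}

First, we solve the constraints. Fix $j$ and use the even coordinates
\[
\xi^+=x^++\tfrac12\zeta^j_+\zeta^{j+1}_+,\qquad \xi^-=x^-+\tfrac12\zeta^{j+1}_-\zeta^j_- .
\]
In these coordinates $\nabla^{j+1}_+=\pd/\pd\zeta^{j+1}_+$ and $\nabla^j_-=\pd/\pd\zeta^j_-$. The general solution of (\ref{con}) is therefore
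\[
w_j=\chi+\zeta^{j+1}_+\chi^2,\qquad \chi=\chi(\xi^+,\xi^-,\zeta^j_+,\zeta^{j+1}_-)\ \mbox{odd and arbitrary}.
\]
At $\eta^\pm=0$ we have $\xi^\pm=x^\pm$ and $\zeta^s_\pm=\theta^\pm$. The resulting relation $w_j=\chi+\theta^+\chi^2$ has the inverse $\chi=w_j-\theta^+w_j^2$. This proves (i).

Second, let $w_j$ obey (\ref{con}). Equation (\ref{lat}) is the operator identity
\[
(\nabla^j_+-w_{j+1})\circ b_j=b_j\circ(\nabla^j_+-w_{j-1}).
\]
For any odd $w$ one has $(\nabla^j_+-w)^2=w^2-(\nabla^j_+w)$. Hence $w_{j+1}$ obeys its first constraint if and only if $w_{j-1}$ does. Since $\nabla^{j+1}_-$ annihilates $b_j$ and $\nabla^j_+b_j$, eq.~(\ref{lat}) also gives
\[
(\nabla^{j+1}_-w_{j+1})\,b_j=b_j\,\nabla^{j+1}_-w_{j-1},
\]
so the same is true of the second constraint.

The sum of (\ref{lat}) and the first equation in (\ref{covch}) restricts to (\ref{pot}). Conversely, given a solution of (\ref{pot}), lift $w_0$ and $w_1$ by (i) and generate the other $w_j$ by (\ref{lat}). At each step the new superfield obeys (\ref{con}) and restricts to the given one. In particular the next $b_j$ is invertible, because its constant term is. This proves (ii).

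Third, we construct the flows by the dressing method of \cite{ut,ik}, with both series of odd generators as in \cite{LS2}. Consider the even series
\[
W=1+\sum_{k\geq1}w^{(k)}_j\Lambda^{-k},\qquad
V=g_j\Big(1+\sum_{k\geq1}v^{(k)}_j\Lambda^k\Big),
\]
and set $w_j=w^{(1)}_j$, $b_j=g_jg_{j-1}^{-1}$. For the moment the coefficients are free non-commuting variables, with $g_j$ invertible. Let $Z=(Z_+,Z_-)$, where $Z_\pm$ is a linear combination of the operators $P_s\Lambda^{\pm n}$, $n\geq1$. Put
\[
A_+=WZ_+W^{-1},\qquad A_-=VZ_-V^{-1},\qquad B_Z=(A_+)_{\geq0}+(A_-)_{<0},
\]
where the subscripts select powers of $\Lambda$. Define a derivation $\pd_Z$ by
\begin{equation}
\pd_ZW=B_ZW-WZ_+,\qquad \pd_ZV=B_ZV-VZ_- .
\label{sato}
\end{equation}
This respects the form of $W$ and $V$, since $B_Z-A_+$ contains only negative powers of $\Lambda$ and $B_Z-A_-$ only non-negative ones. We claim that
\begin{equation}
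[\pd_Z,\pd_{Z'}\}=-\pd_{[Z,Z'\}} .
\label{br}
\end{equation}
After multiplication by odd constants we may take $Z$ and $Z'$ even. Write $B=B_Z$ and $B'=B_{Z'}$. From $\pd_ZA'_\pm=[B-A_\pm,A'_\pm]$ we obtain
\[
\pd_ZA'_\pm-\pd_{Z'}A_\pm=[B,B']-[A_\pm,A'_\pm]-[B-A_\pm,B'-A'_\pm].
\]
Take the part $\geq0$ for the upper sign and the part $<0$ for the lower sign. The last term drops out in both cases, and the sum of the two results is
\[
\pd_ZB'-\pd_{Z'}B-[B,B']=-B_{[Z,Z']}.
\]
Consequently $[\pd_Z,\pd_{Z'}]W=-B_{[Z,Z']}W+W[Z_+,Z'_+]$, and likewise for $V$. This is (\ref{br}).

Now make the identifications
\begin{equation}
\begin{array}{ll}
\nabla^s_+=\pd_{(P_s\Lambda,\,0)},\quad&\nabla^s_-=\pd_{(0,\,P_{s+1}\Lambda^{-1})},\\[2mm]
\pd/\pd t^+_p=\pd_{(-\Lambda^{2p},\,0)},\quad&\pd/\pd t^-_p=\pd_{(0,\,(-1)^p\Lambda^{-2p})}.
\end{array}
\label{id}
\end{equation}
We have $(P_s\Lambda^{\pm1})^2=0$ and $\{P_0\Lambda^{\pm1},P_1\Lambda^{\pm1}\}=\Lambda^{\pm2}$, and $\Lambda^2$ commutes with $P_s$. By (\ref{br}) the derivations on the right of (\ref{id}) thus have the same brackets as the vector fields on the left. These vector fields form a frame on superspace with all times included. By the formal Frobenius theorem, (\ref{sato}) has a unique power series solution for any values of $W$ and $V$ at the origin.

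For $\nabla^s_+$ and $\nabla^s_-$ the operator $B_Z$ equals, respectively,
\[
P_s\Lambda+P_sw_{j+1}+P_{s+1}w_j\qquad\mbox{and}\qquad P_{s+1}b_j\Lambda^{-1}.
\]
The coefficient of $\Lambda^{-1}$ in the equation for $W$ and that of $\Lambda^0$ in the equation for $V$ give
\begin{align*}
\nabla^s_+w_j&=P_s\left(w^{(2)}_{j+1}-w^{(2)}_j+w_{j+1}w_j\right)+P_{s+1}w_j^2,\\
\nabla^s_-w_j&=P_{s+1}b_j,\qquad
\nabla^s_+g_j=(P_sw_{j+1}+P_{s+1}w_j)\,g_j .
\end{align*}
These imply (\ref{con}) and (\ref{lat}) for all times. The series
\[
M^+=W\Lambda^{2p}W^{-1},\qquad M^-=(-1)^pV\Lambda^{-2p}V^{-1}
\]
satisfy (\ref{M}) and (\ref{rec2}). Moreover
\[
\frac{\pd W}{\pd t^\pm_p}=(M^\pm)_{<0}W,\qquad \frac{\pd V}{\pd t^\pm_p}=-(M^\pm)_{\geq0}V,
\]
whose leading coefficients yield (\ref{flows}).

Fourth, we must show that every solution of the lattice arises in this way. By (ii) it suffices to treat (\ref{pot}). The algebra generated by the $D_+^kw_j$ and $D_-^kb_j$, $k\geq0$, is stable under $D_\pm$ by virtue of (\ref{pot}). A solution is therefore determined by the values of these superfields at the origin. Writing $b_j=g_jg_{j-1}^{-1}$, we see that it is enough to realize arbitrary values of $D_+^kw_j$ and $D_-^kg_j$, with $g_j$ invertible. Equations (\ref{sato}) give, with $v^{(0)}_j=1$,
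\begin{align*}
D_+w^{(k)}_j&=(-1)^{k+1}w^{(k+1)}_{j+1}-w^{(k+1)}_j+(w_j+w_{j+1})\,w^{(k)}_j,\\
D_-\big(g_jv^{(k)}_j\big)&=g_j\left((-1)^{k+1}v^{(k+1)}_{j-1}-v^{(k+1)}_j\right).
\end{align*}
Let $T$ be the plain lattice shift. By induction, $D_+^kw$ equals a product of $k$ operators $\pm T-1$ applied to $w^{(k+1)}$, plus a polynomial in lower coefficients of $W$. In the same way $g^{-1}D_-^kg$ equals a product of $k$ operators $\pm T^{-1}-1$ applied to $v^{(k)}$, plus a polynomial in lower $v^{(l)}$. All these difference operators are surjective on two-sided sequences. The initial values of $w^{(k+1)}$ and $v^{(k)}$ can thus be chosen one after another so as to match the given data. This proves (iii).

The same construction supplies four series of fermionic flows in $N=(2|2)$ superspace,
\[
\pd_{(P_s\Lambda^{2p-1},\,0)}-\zeta^{s+1}_+\frac{\pd}{\pd t^+_p},\qquad
(-1)^{p+1}\pd_{(0,\,P_{s+1}\Lambda^{1-2p})}-\zeta^{s+1}_-\frac{\pd}{\pd t^-_p}.
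\]
By (\ref{br}) they anticommute with all four $\nabla$'s, so they too preserve (\ref{con}) and (\ref{lat}).

\section{No further hidden supersymmetry}

From here on the hierarchy is abelian. The independent jet variables of the lattice $D_-D_+\ln b_j=b_{j+1}-b_{j-1}$ are
\[
b_j,\qquad y_{j,k}=D_+^k\ln b_j,\qquad z_{j,k}=D_-^k\ln b_j\qquad(k\geq1).
\]
Let $K$ be the complex algebra of expressions which are rational in the even and polynomial in the odd ones among them. Equivalently, $K$ consists of the rational expressions in $\J$, $\Jb$ and their derivatives. The derivatives $D_\pm$ act on $K$ through
\begin{align*}
D_-y_{j,k}&=(-1)^{k-1}D_+^{k-1}(b_{j+1}-b_{j-1}),\\
D_+z_{j,k}&=(-1)^kD_-^{k-1}(b_{j+1}-b_{j-1}).
\end{align*}
The derivations $D'_\pm$ anticommute with $D_+$ and $D_-$ and satisfy $D'_\pm b_j=(-1)^jD_\pm b_j$. The {\it order\/} of an element of $K$ is the largest $k$ for which it involves some $y_{j,k}$ or $z_{j,k}$. A sequence generated from finitely many elements by lattice shifts has bounded order.

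\medskip\noindent
{\bf Theorem 2.} {\it Let $\delta$ be a derivation of $K$ which supercommutes with $D_\pm$, and let the $\delta b_j$ have bounded order. Then $\delta$ is a linear combination of $\pd_+$, $\pd_-$, $D'_+$ and $D'_-$.}

\medskip
A supercharge which commutes with translations and anticommutes with the manifest $N=(1|1)$ supercharges has no explicit dependence on $x^\pm$ and $\theta^\pm$. The theorem therefore says that such local rational supercharges cannot extend $N=(2|2)$.

The proof compares highest derivatives, in the manner usual for hyperbolic equations \cite{zs}. Let $K_+$ and $K_-$ be the subalgebras of elements involving only the $y$'s and only the $z$'s, respectively. Write $\pd_{i,k}=\pd/\pd y_{i,k}$ for the left derivatives, $\pd_{i,0}=b_i\,\pd/\pd b_i$, and $Y_{i,k}=b_i^{-1}D_+^kb_i$. Thus
\[
Y_{i,0}=1,\qquad Y_{i,1}=y_{i,1},\qquad Y_{i,2}=y_{i,2},\qquad Y_{i,3}=y_{i,3}+y_{i,1}y_{i,2}.
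\]
In general $Y_{i,k}$ is $y_{i,k}$ plus a polynomial of lower order. For fixed $i$ the $Y_{i,k}$ are therefore linearly independent over the elements not involving site~$i$. For $f\in K_+$ we have
\[
D_-f=\sum_ib_iX_if,\qquad X_i=\sum_{k\geq1}(-1)^{k-1}Y_{i,k-1}\,(\pd_{i-1,k}-\pd_{i+1,k}).
\]
For $k\geq0$ the following identities hold on $K$, with signs fixed by parity:
\begin{align}
\pd_{i,k+1}D_+&=\pd_{i,k}\pm D_+\pd_{i,k+1},\label{c1}\\
\pd_{i,k+1}D_-&=\pm D_-\pd_{i,k+1}+b_i\sum_{l\geq k+2}(-1)^{l-1}(\pd_{i,k+1}Y_{i,l-1})(\pd_{i-1,l}-\pd_{i+1,l}).\label{c2}
\end{align}
We need three facts.

(a) {\it If $D_-f$ involves no $z_{i,k}$, then $f\in K_+$.} Otherwise, set $z_{i,0}=\ln b_i$ and take a variable $z_{i,k}$ occurring in $f$ with maximal $k\geq0$. Then $\pd(D_-f)/\pd z_{i,k+1}=\pd f/\pd z_{i,k}\neq0$, a contradiction.

(b) {\it Let $r$ be the largest site occurring in a non-constant $f\in K_+$. Then $X_{r+1}f\neq0$, and $X_{r+1}f$ is constant only if $\pd_{r,k}f=0$ for all $k\geq2$.} This follows from
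\[
X_{r+1}f=\sum_k(-1)^{k-1}Y_{r+1,k-1}\,\pd_{r,k}f
\]
and the independence of the $Y_{r+1,k}$. The same holds for the smallest site $r$, with $X_{r-1}$ in place of $X_{r+1}$.

(c) {\it If $D_-f=0$, then $f\in{\mathbb C}$.} This is a consequence of (a) and (b).

All statements have counterparts under the automorphism $b_j\to-b_j$, $D_+\leftrightarrow D_-$.

Now put $\varphi_j=b_j^{-1}\delta b_j$. These elements obey the symmetry equation
\begin{equation}
D_-D_+\varphi_j=b_{j+1}\varphi_{j+1}-b_{j-1}\varphi_{j-1}.
\label{sym}
\end{equation}
First, we show by descending induction on $k\geq0$ that $\pd_{i,k}\varphi_j\in K_+$ for all $i,j$. For large $k$ these derivatives vanish. Suppose the claim holds for all indices greater than $k$. By (\ref{c1}), $\pd_{i,l}D_+\varphi_j\in K_+$ for $l\geq k+2$. Applying $\pd_{i,k+1}$ to (\ref{sym}) and using (\ref{c2}), we find that $D_-(\pd_{i,k+1}D_+\varphi_j)$ involves no $z$'s. By (a), $\pd_{i,k+1}D_+\varphi_j\in K_+$, and (\ref{c1}) then gives $\pd_{i,k}\varphi_j\in K_+$.

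In particular $b_i\,\pd\varphi_j/\pd b_i$ is independent of $b_i$. As $\varphi_j$ is rational, this derivative must vanish. The mixed derivatives of $\varphi_j$ in $y$ and $z$ vanish as well, so
\[
\varphi_j=\varphi^+_j+\varphi^-_j,\qquad \varphi^\pm_j\in K_\pm .
\]

Second, put $\rho_j=D_+\varphi^+_j$ and compare the coefficients of $b_i$ in (\ref{sym}). Since $K_+\cap K_-={\mathbb C}$,
\begin{equation}
X_i\rho_j-(\delta_{i,j+1}-\delta_{i,j-1})\,\varphi^+_i\in{\mathbb C}.
\label{X}
\end{equation}
The elements $\rho_j$ and $\varphi^+_j$ involve the same sites, and at each such site $r$ the element $\rho_j$ involves some $y_{r,k}$ with $k\geq2$. By (b) and (\ref{X}), the largest site cannot exceed $j$ and the smallest cannot lie below $j$. Hence $\varphi^+_j$ involves site $j$ only. For $i=j+1$, eq.~(\ref{X}) now reads
\begin{equation}
\sum_k(-1)^{k-1}Y_{j+1,k-1}\,\pd_{j,k}\rho_j=\varphi^+_{j+1}+{\rm const}.
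\label{X2}
\end{equation}
The right side is independent of site $j$, so all second derivatives of $\rho_j$ vanish. It follows that $\varphi^+_j=\sum_{k\geq1}c_{j,k}y_{j,k}+{\rm const}$, and (\ref{X2}) becomes
\[
\sum_{k\geq1}(-1)^kc_{j,k}Y_{j+1,k}=\sum_{k\geq1}c_{j+1,k}\,y_{j+1,k}.
\]
For $k\geq3$ the polynomial $Y_{i,k}$ contains the nonlinear monomial $y_{i,2}^{k/2}$ or $y_{i,1}y_{i,2}^{(k-1)/2}$, which occurs in no other $Y_{i,l}$. Therefore
\[
c_{j,k}=0\quad(k\geq3),\qquad c_{j+1,1}=-c_{j,1},\qquad c_{j+1,2}=c_{j,2}.
\]
These are the symmetries $D'_+$ and $\pd_+$. The same argument applies to $\varphi^-_j$. After the four symmetries have been subtracted, the $\varphi_j$ are constants, and (\ref{sym}) forces them to vanish. This proves Theorem~2.

\section{Six real forms}

To count real forms we must say which changes of variables are allowed. By a {\it transformation\/} we mean a parity-preserving linear or antilinear automorphism $\sigma$ of $K$ with two properties:
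\begin{itemize}
\item $\sigma$ normalizes the span of the four derivatives $\nabla^s_\pm$;
\item the elements $\sigma(b_j)$ have bounded order.
\end{itemize}
The second property is automatic if $\sigma$ is compatible with the Darboux transformation, $\sigma T^2\sigma^{-1}=T^{\pm2}$. Otherwise $\sigma$ is an arbitrary invertible rational differential substitution, and nothing is assumed about the higher flows.

A {\it real form\/} is an antilinear transformation with $\sigma^2=1$. Two real forms are {\it equivalent\/} if they are conjugate under a linear transformation. The order-reversing conjugations $*$ used in \cite{LS} correspond bijectively to such involutions, by $\sigma(f)=f^*$ for even $f$ and $\sigma(f)=if^*$ for odd $f$.

\medskip\noindent
{\bf Theorem 3.} {\it {\rm(i)} The linear transformations, and likewise the antilinear ones, are exactly those given by
\begin{equation}
\sigma(b_j)=\varepsilon\kappa\,\lambda_{j+1,+}\lambda_{j+1,-}\,b_{\pi(j)},\qquad
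\sigma\nabla^s_\pm\sigma^{-1}=\lambda_{s,\pm}\nabla^{s+q}_{\pm\kappa},
\label{G}
\end{equation}
where $\pi(j)=\varepsilon j+q$, $\varepsilon,\kappa\in\{1,-1\}$, $q\in{\mathbb Z}$, and $\lambda_{s,\pm}$, $s\in{\mathbb Z}/2{\mathbb Z}$, are four nonzero complex numbers.

{\rm(ii)} Each of them maps the whole hierarchy {\rm(\ref{ab}), (\ref{H})} into itself, with
\begin{equation}
\sigma\frac{\pd}{\pd t^\pm_p}\sigma^{-1}=\varepsilon^{p+1}(\lambda_{0,\pm}\lambda_{1,\pm})^p\frac{\pd}{\pd t_p^{\pm\kappa}} .
\label{Gt}
\end{equation}

{\rm(iii)} There are exactly six inequivalent real forms. They are distinguished by $\kappa$ and by whether $\pi$ is the identity, a reflection about a site, or a reflection about a link.}

\medskip
That symmetries of a Dynkin diagram produce reality conditions for Toda theories is known from \cite{ev,em}, and real forms of the one-dimensional reduction were studied in \cite{ds}. The point here is that the list is complete and valid for all flows.

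First, we show that the maps (\ref{G}) exist and prove (ii). Each of them is a product of the following substitutions:
\begin{itemize}
\item complex conjugation of the numerical coefficients;
\item the shift $b_j\to b_{j+1}$, $\nabla^s_\pm\to\nabla^{s+1}_\pm$, $\alpha^\pm_{k,j}\to\alpha^\pm_{k,j+1}$;
\item the exchange $b_j\to-b_j$, $\nabla^s_+\leftrightarrow\nabla^s_-$, $\alpha^+_{k,j}\leftrightarrow\alpha^-_{k,j}$;
\item the reflection $b_j\to-b_{-j}$, $\alpha^\pm_{k,j}\to\varsigma_k\,\alpha^\pm_{k,-j-k-1}$, where $\varsigma_{2p}=1$ and $\varsigma_k=(-1)^{k+1}\varsigma_{k+1}$;
\item the scaling $b_j\to\lambda_{j+1,+}\lambda_{j+1,-}b_j$, $\nabla^s_\pm\to\lambda_{s,\pm}\nabla^s_\pm$, $\alpha^\pm_{k,j}\to\gamma^\pm_{k,j}\alpha^\pm_{k,j}$, where $\gamma^\pm_{k,j}=\prod_{r=j+k}^{j+2p-1}\lambda_{r,\pm}$.
\end{itemize}
All five preserve (\ref{ab}) and the algebra of the $\nabla$'s. These relations determine how the $\nabla$'s act on the generators of $K$, so all five define automorphisms of $K$.

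The first three evidently preserve (\ref{H}). The reflection turns the recursion at $(k,j)$ into $\varsigma_k$ times the recursion at $(k,-j-k-1)$, its two terms being interchanged. Since $\varsigma_0=(-1)^p$, the $p$-th flow is multiplied by $(-1)^{p+1}$.

Under the scaling, $b^{[s]}_i$ acquires the factor $\lambda_{s,+}\lambda_{s,-}$. The two terms of the recursion are present only for $s\equiv j+k$ and $s\equiv j+1$, respectively. Invariance thus follows from
\[
\gamma^\pm_{k,j}=\lambda_{j+k,\pm}\,\gamma^\pm_{k+1,j}=\lambda_{j+1,\pm}\,\gamma^\pm_{k+1,j-1}.
\]
As $\gamma^\pm_{0,j}=(\lambda_{0,\pm}\lambda_{1,\pm})^p$, we obtain (\ref{Gt}).

Second, let $\sigma$ be any transformation. Composing with complex conjugation if necessary, we may assume it linear. We have
\[
\Big(\sum c_{s,\pm}\nabla^s_\pm\Big)^2=c_{0,+}c_{1,+}\pd_++c_{0,-}c_{1,-}\pd_- .
\]
The combinations with square zero thus fill four planes, whose nonzero pairwise intersections are the four lines ${\mathbb C}\nabla^s_\pm$. Hence $\sigma$ permutes these lines, and it respects their division into two non-anticommuting pairs. After composing with the exchange and a scaling, we may assume that $\sigma$ commutes with $D_+$ and $D_-$. Then $f_j=\sigma(b_j)$ satisfies
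\begin{equation}
D_-\big(f_j^{-1}D_+f_j\big)=f_{j+1}-f_{j-1}.
\label{f}
\end{equation}
Let $n$ be the largest $k$ such that some $f_j$ involves some $y_{i,k}$, with $n=0$ if there is none. Apply $\pd_{i,n+1}$ to (\ref{f}). By (\ref{c1}) and (\ref{c2}) we get $D_-(f_j^{-1}\pd_{i,n}f_j)=0$, and so, by (c),
\begin{equation}
\pd_{i,n}f_j=C_{ji}f_j,\qquad C_{ji}\in{\mathbb C}.
\label{C}
\end{equation}
If $n$ is odd, $C_{ji}=0$ by parity. If $n\geq2$ is even, set the odd variables to zero in (\ref{C}). Then $f_j$ becomes a nonzero rational function with constant logarithmic derivative in $y_{i,n}$, and again $C_{ji}=0$. Both cases contradict the choice of $n$, so $n=0$. In the same way the $f_j$ are free of the $z$'s.

Now (\ref{C}) says that $f_j$ is a constant multiple of the Laurent monomial $\prod_ib_i^{C_{ji}}$, and (\ref{f}) becomes
\[
\sum_iC_{ji}(b_{i+1}-b_{i-1})=f_{j+1}-f_{j-1}.
\]
The two monomials on the right are not proportional, because $\sigma$ is injective. Each must therefore be linear, $f_j=c_jb_{\pi(j)}$, and
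\[
b_{\pi(j)+1}-b_{\pi(j)-1}=c_{j+1}b_{\pi(j+1)}-c_{j-1}b_{\pi(j-1)}.
\]
This forces $\pi(j)=\varepsilon j+q$ and $c_j=\varepsilon$, which proves (i).

Third, we classify the involutions. Abbreviate $(s,\pm)$ to $a$ and $(s+q,\pm\kappa)$ to $a'$. An antilinear map (\ref{G}) is an involution if and only if
\[
\pi^2={\rm id},\qquad \overline{\lambda_a}\,\lambda_{a'}=1\quad\mbox{for all }a .
\]
Conjugation by a scaling with parameters $\mu_a$ replaces $\lambda_a$ by $\lambda_a\mu_{a'}/\overline{\mu_a}$. If $a'=a$, then $|\lambda_a|=1$, and a suitable phase $\mu_a$ makes $\lambda_a=1$. If $a'\neq a$, the choice $\mu_a=1$, $\mu_{a'}=\lambda_a^{-1}$ makes $\lambda_a=\lambda_{a'}=1$. All real forms with the same $(\pi,\kappa)$ are therefore equivalent.

The assignment $\sigma\mapsto(\pi,\kappa)$ is a homomorphism onto the product of the infinite dihedral group with ${\mathbb Z}_2$. Its value on a real form is thus an invariant up to conjugacy. The dihedral group has three conjugacy classes of elements with $\pi^2={\rm id}$, represented by $j\mapsto j$, $j\mapsto-j$ and $j\mapsto-1-j$. Together with $\kappa=\pm1$ they give six classes, and Theorem~3 is proved.

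Choosing all $\lambda_{s,\pm}=-i$, and writing $\widetilde\J=\J-{\cal D}_-{\cal D}_+\ln\Jb=-b_1$, we obtain the following representatives in the conventions of \cite{LS}:
\[
\begin{array}{c|c|c|c|c|c}
 &\pi(j)&\kappa&(\J,\Jb)^*&(x^\pm,\theta^\pm,\eta^\pm)^*&(t^\pm_p)^*\\ \hline
{\rm I}&j&1&-(\J,\Jb)&(-x^\pm,\theta^\pm,-\eta^\pm)&(-1)^pt^\pm_p\\
{\rm II}&-j&1&(\widetilde\J,\Jb)&(-x^\pm,\theta^\pm,-\eta^\pm)&-t^\pm_p\\
{\rm III}&-1-j&1&(\Jb,\J)&(-x^\pm,\theta^\pm,\eta^\pm)&-t^\pm_p\\
{\rm IV}&j&-1&(\J,\Jb)&(-x^\mp,\theta^\mp,-\eta^\mp)&(-1)^pt^\mp_p\\
{\rm V}&-j&-1&-(\widetilde\J,\Jb)&(-x^\mp,\theta^\mp,-\eta^\mp)&-t^\mp_p\\
{\rm VI}&-1-j&-1&-(\Jb,\J)&(-x^\mp,\theta^\mp,\eta^\mp)&-t^\mp_p
\end{array}
\]
Types I, II, III and IV are the first, second, third and fifth conjugations of \cite{LS}, which are thereby proved inequivalent. The fourth conjugation there has
\[
(\J,\Jb)^\dagger=-(\J,\Jb),\qquad(\theta^\pm,\eta^\pm)^\dagger=(i\eta^\pm,i\theta^\pm).
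\]
This means $\pi={\rm id}$, $\kappa=1$, $\lambda_{0,\pm}=i$ and $\lambda_{1,\pm}=-i$. It is equivalent to type~I by the scaling $\mu_{0,\pm}=i$, $\mu_{1,\pm}=1$.\footnote{These phases require $(x^\pm)^\dagger=x^\pm$ and $(t^\pm_p)^\dagger=t^\pm_p$, whereas additional signs are printed in \cite{LS}. Since the class depends only on $(\pi,\kappa)$, the conclusion does not depend on how the signs are reconciled.}

Types V and VI are new. Both exchange the light-cone coordinates, and so live in Euclidean signature. Type VI is the only Euclidean form in which the chiral superfield is conjugate to the antichiral one.

\section{Conclusion}

We have formulated the non-abelian $N=(1|1)$ Toda lattice hierarchy in $N=(2|2)$ superspace, with ordinary chirality replaced by the quadratic constraints (\ref{con}). For the abelian hierarchy we have shown that $N=(2|2)$ is the maximal local supersymmetry and that there are exactly six real forms. These two classifications are complete among rational differential substitutions of bounded order; nonlocal substitutions and their matrix analogues are not treated here.

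\end{document}
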